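\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}

\title[Uniqueness for the harmonic map heat flow]{An elementary proof of uniqueness for the harmonic map heat flow with rough boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
L. Wang proved that a weak harmonic map heat flow from the unit disk to a closed manifold is determined by its initial and boundary data if its energy never increases, even when the boundary map is only the trace of an $H^1$ map. We give a short, self-contained proof. It uses no moving frame, no Coulomb gauge and no parabolic regularity theory. The key step is a construction of Rivi\`ere's conservation law from one linear Dirichlet problem. The same estimates prove Wang's second theorem, on the exponential convergence of flows with small energy.
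\end{abstract}
\maketitle

\section{Introduction}
Consider the harmonic map heat flow from the open unit disk $B_1\subset\Real^2$ to a closed Riemannian manifold $M$, which starts at $u_0\in H^1(B_1,M)$ and keeps the trace $\gamma$ of $u_0$ as its boundary value. This note gives elementary proofs of the two main theorems of Wang \cite{Wa} about weak solutions of this problem.

For more regular boundary data, solutions were constructed by Chang \cite{Ch}, after Struwe's work \cite{St} on closed surfaces. Freire \cite{Fr}, extending a result of Rivi\`ere for spheres, proved uniqueness among solutions of non-increasing energy when $\gamma\in H^{3/2}$. Wang removed the condition on $\gamma$ by combining Hardy's inequality with a pointwise interior bound for $|\nabla u|$. That bound is the expensive part. It rests on H\'elein's Coulomb frame theory \cite{He}, local $H^2$ estimates, a bound for $u_t$, parabolic $L^p$ theory, the Bochner formula and a local maximum principle. Gradient bounds and Hardy's inequality are also the basis of the later uniqueness proofs of Huang and Wang \cite{HW} and, for the $H$-surface flow, of Cheng, Lin and Zhou \cite{CLZ}. Rupflin \cite{Ru}, on closed surfaces, and Lin \cite{Li}, for small energy on the disk, apply to time slices the regularity theory that originates with Rivi\`ere \cite{Ri1}. That theory also starts from a Coulomb gauge; see \cite{Sc} for a short construction of the gauge, and \cite{DF} for a treatment without gauges that covers spherical targets.

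Our proof needs no bound on $\nabla u$ other than the energy. As in \cite{Wa}, the task is to control $\int|\nabla u|^2h^2$ for $h\in H^1_0(B_1)$. We do this at a fixed time, in three steps. First, we obtain Rivi\`ere's conservation law by solving a linear Dirichlet problem. Second, we integrate the conservation law over circles and find that $u$ is uniformly close to a local average $\bar u$. Third, we test the equation with $h^2(u-\bar u)$. The resulting estimate contains $u_t$ only through the factor $\int_{B_1}|u_t|^2$. This factor is integrable in time by the definition of a weak solution, so Gronwall's inequality gives uniqueness.

To our knowledge, the linear construction in the first step is new, as is the route to uniqueness that bypasses higher regularity. The ideas taken from elsewhere are credited where they occur, and every lemma is proved here. Besides basic facts about Sobolev spaces, the uniqueness proof assumes only the inequalities of Wirtinger and Gronwall, the Fredholm alternative, and $L^2$ regularity theory for the Laplacian on the disk.

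We regard $M$ as a submanifold of $\Real^N$ with second fundamental form $A$, so that $A$ takes values in the normal bundle. The norm and inner product of $L^2(B_1)$ are written $\norm{\cdot}$ and $(\cdot,\cdot)$, and $E(u)=\frac12\norm{\nabla u}^2$. Matrices carry the Hilbert--Schmidt norm. A \emph{field} is a pair $X=(X_1,X_2)$ of vector or matrix valued functions, and we put $\Div X=\partial_1X_1+\partial_2X_2$ and $X\cdot\nabla u=X_1\partial_1u+X_2\partial_2u$. The letter $C$ stands for a constant that may change from line to line. All constants $C$, $C_i$ and $\eps_i$ depend only on $M\subset\Real^N$.

A map $u\in H^1([0,T]\times B_1,M)$ is always identified with its representative in $C^0([0,T],L^2(B_1))$, and $u(t)$ means $u(t,\cdot)$. It is a \emph{weak solution} if
\begin{equation}\label{flow}
\begin{cases}
u_t-\Delta u=-A_u(\nabla u,\nabla u)&\text{in }\mathcal D'((0,T)\times B_1),\\
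u(t)|_{\partial B_1}=\gamma&\text{for a.e. }t,\\
u(0)=u_0.
\end{cases}
\end{equation}
We say that a map $u\in H^1(B_1,M)$ has \emph{tension} $f\in L^2(B_1,\Real^N)$ if
\begin{equation}\label{tension}
\int_{B_1}\la\nabla u,\nabla\zeta\ra+\la A_u(\nabla u,\nabla u)+f,\zeta\ra\,dx=0
\end{equation}
for all $\zeta\in C_c^\infty(B_1,\Real^N)$. By bounded approximation, \eqref{tension} then holds for all $\zeta\in H^1_0\cap L^\infty$. If $u$ is a weak solution, then $u(t)$ has tension $u_t(t)$ for a.e.\ $t$. To see this, test \eqref{flow} with products $\eta(t)\zeta(x)$, where $\zeta$ runs through a countable $C^1$-dense subset of $C_c^\infty$.

The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.1]{Wa}}]\label{unique}
Let $u_0\in H^1(B_1,M)$ and $\gamma=u_0|_{\partial B_1}$. Then \eqref{flow} has at most one weak solution $u\in H^1([0,T]\times B_1,M)$ for which $t\mapsto E(u(t))$ is non-increasing on $[0,T]$.
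\end{thm}

\begin{rem}
Some condition on the energy is necessary, by the examples in \cite{BDV}. Our proof works whenever $\limsup_{t\downarrow s}E(u(t))\le E(u(s))+\eps_3^2/8<\infty$ for every $s\in[0,T)$, with $\eps_3$ as in Lemma \ref{stability}. On closed surfaces, uniqueness with small upward jumps of the energy is due to Rupflin \cite{Ru}.
\end{rem}

The second theorem makes no monotonicity assumption.

\begin{thm}[{\cite[Theorem 1.3]{Wa}}]\label{converge}
There are $\eps_0,C_0>0$ with the following property. Let $u$ be a weak solution of \eqref{flow} for every $T>0$, with $E(u(t))<\eps_0$ for a.e.\ $t$. Then there is a harmonic map $u_\infty\in H^1(B_1,M)$ with trace $\gamma$ such that
\[
\norm{u(t)-u_\infty}_{H^1}\le C_0e^{-t/2}\qquad\text{for a.e. }t\ge1.
\]
\end{thm}

\section{Interior oscillation estimate}
This section concerns a single map with tension in $L^2$. We show that, where its energy is small, the map stays close to its averages. We begin with two known geometric facts, from \cite{CM} and \cite{Ri1} respectively. Their short proofs are in Appendix \ref{app}.

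\begin{lem}\label{geometry}
\emph{(i)} If $p,p'\in M$ and $\nu\perp T_pM$, then $|\la\nu,p-p'\ra|\le C|\nu||p-p'|^2$.

\emph{(ii)} For each $u\in H^1(B_1,M)$ there is a field $\Omega$ of antisymmetric $N\times N$ matrices such that $|\Omega|\le C|\nabla u|$ and $A_u(\nabla u,\nabla u)=\Omega\cdot\nabla u$.
\end{lem}

The next lemma is the polar coordinate computation behind Wente's inequality \cite{We}, as in Brezis and Coron \cite{BC}. We will use it twice.

\begin{lem}\label{circle}
Let $a\in H^1\cap L^\infty(B_1,\Real^m)$, and let $X$ be an $\Real^m$-valued field with $X\in L^2$ and $\Div X\in L^2$. Suppose that $\phi\in H^1(B_1)$ satisfies $\partial_i\phi=\la a,X_i\ra$ for $i=1,2$. Then the mean $\mu(r)$ of $\phi$ over $\partial B_r$ satisfies
\[
\int_0^1|\mu'(r)|\,dr\le\frac1{2\pi}\norm{\nabla a}\norm{X}+\norm{a}_\infty\norm{\Div X}.
\]
\end{lem}

\begin{proof}
Let $X_\nu=(x_1X_1+x_2X_2)/|x|$, and let $\bar a(r)$ be the mean of $a$ over $\partial B_r$. Testing $\Div X$ with radial functions shows that $\int_{\partial B_r}X_\nu=\int_{B_r}\Div X$ for a.e.\ $r$. The function $\mu$ is locally absolutely continuous on $(0,1]$, and for a.e.\ $r$,
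\[
2\pi r\,\mu'(r)=\int_{\partial B_r}\la a,X_\nu\ra
=\int_{\partial B_r}\la a-\bar a(r),X_\nu\ra+\Big\la\bar a(r),\int_{B_r}\Div X\Big\ra.
\]
By Wirtinger's inequality, $\norm{a-\bar a(r)}_{L^2(\partial B_r)}\le r\norm{\nabla a}_{L^2(\partial B_r)}$. Hence
\[
2\pi|\mu'(r)|\le\norm{\nabla a}_{L^2(\partial B_r)}\norm{X}_{L^2(\partial B_r)}+\sqrt\pi\,\norm{a}_\infty\norm{\Div X}.
\]
Integrate in $r$ and apply the Cauchy--Schwarz inequality.
\end{proof}

We now construct the matrix that puts the equation in divergence form. Its existence for small $\norm\Omega$ is a theorem of Rivi\`ere \cite[Theorem I.4]{Ri1}, who obtains it by perturbing a Coulomb gauge. We instead solve its equation directly. The point is that antisymmetry allows us to apply Lemma \ref{circle} to the squared length of a solution. A related use of squared lengths, with the maximum principle and for a different equation, appears in \cite{Ri2}.

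\begin{lem}\label{matrix}
Let $\Omega$ be a field of antisymmetric $N\times N$ matrices on $B_1$ with $\norm\Omega\le1$. Then there is $Q\in H^1(B_1,\Real^{N\times N})$ such that, almost everywhere,
\begin{equation}\label{invertible}
\tfrac12|c|^2\le|cQ|^2\le\tfrac32|c|^2\qquad\text{for all row vectors }c\in\Real^N,
\end{equation}
and the field $Z=\nabla Q+Q\Omega$ satisfies
\begin{equation}\label{divfree}
\Div Z=0,\qquad\norm{\nabla Q}^2+\norm{Z}^2\le\tfrac32\norm\Omega^2.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\Omega$ is smooth on $\bar B_1$. Given a constant row vector $c$, consider the linear problem
\begin{equation}\label{linear}
\Div(\nabla q+q\Omega)=0\ \text{ in }B_1,\qquad q=c\ \text{ on }\partial B_1.
\end{equation}
Let $q$ be any $H^1$ solution. By elliptic regularity it is smooth on $\bar B_1$. Put $X=\nabla q+q\Omega$. Testing \eqref{linear} with $q-c$ gives $(X,\nabla q)=0$, so
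\begin{equation}\label{pythagoras}
\norm{\nabla q}^2+\norm{X}^2=\norm{q\Omega}^2\le\norm{q}_\infty^2.
\end{equation}
Since $\Omega_i$ is antisymmetric, $\la q,q\Omega_i\ra=0$, and therefore
\begin{equation}\label{key}
\partial_i\big(\tfrac12|q|^2\big)=\la q,X_i\ra,\qquad\Div X=0.
\end{equation}
Lemma \ref{circle} with $\phi=\frac12|q|^2$ and $a=q$, followed by \eqref{pythagoras}, shows that
\begin{equation}\label{apriori}
\big||q(x)|^2-|c|^2\big|\le\frac1\pi\norm{\nabla q}\norm{X}\le\frac1{2\pi}\norm{q}_\infty^2\le\frac13\norm{q}_\infty^2
\end{equation}
at $x=0$. For any other $x\in B_1$, take a M\"obius automorphism $\psi$ of $B_1$ with $\psi(0)=x$. Replace $q$ by $q\circ\psi$ and $X_i$ by $\sum_j(\partial_i\psi^j)X_j\circ\psi$. Because $\psi$ is conformal, this preserves \eqref{key}, $\norm{\nabla q}$ and $\norm X$. Thus \eqref{apriori} holds at every point.

For $c=0$, \eqref{apriori} forces $q=0$. So the operator $q\mapsto\Delta q+\Div(q\Omega)$ from $H^1_0$ to $H^{-1}$ is injective. It is a compact perturbation of the isomorphism $\Delta$, so it is also surjective. Hence \eqref{linear} has a unique solution for every $c$. By linearity, this solution is $cQ$ for a matrix function $Q$ independent of $c$. From \eqref{apriori} we get first $\norm q_\infty^2\le\frac32|c|^2$ and then $|q|^2\ge\frac12|c|^2$, which proves \eqref{invertible}. Summing the equality in \eqref{pythagoras} over the rows of $Q$ gives \eqref{divfree}, because $|Q\Omega|^2\le\frac32|\Omega|^2$.

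For general $\Omega$, extend it by zero and mollify. This gives smooth antisymmetric fields $\Omega^{(n)}\to\Omega$ in $L^2$ with $\norm{\Omega^{(n)}}\le\norm\Omega$. The corresponding matrices $Q^{(n)}$ are bounded in $H^1\cap L^\infty$, so a subsequence converges weakly in $H^1$ and a.e.\ to some $Q$. Then $Q^{(n)}\Omega^{(n)}\to Q\Omega$ in $L^2$, and both \eqref{invertible} and \eqref{divfree} pass to the limit.
\end{proof}

A second application of Lemma \ref{circle} gives the oscillation estimate. Write $u_{x,r}$ for the mean of $u$ over $B_r(x)$.

\begin{lem}\label{oscillation}
There is $\eps_1\in(0,1]$ such that the following holds. Let $u\in H^1(B_1,M)$ have tension $f\in L^2$, and let $x$ be a Lebesgue point of $u$. If $B_r(x)\subset B_1$ and $\norm{\nabla u}_{L^2(B_r(x))}\le\eps_1$, then
\[
|u(x)-u_{x,r}|\le C\int_{B_r(x)}|\nabla u|^2+Cr\norm f.
\]
\end{lem}

\begin{proof}
The map $y\mapsto u(x+ry)$ has tension $r^2f(x+ry)$, whose norm is at most $r\norm f$. So we may assume $B_r(x)=B_1$. Take $\Omega$ from Lemma \ref{geometry}(ii), choose $\eps_1$ so that $\norm\Omega\le1$, and take $Q$ and $Z$ from Lemma \ref{matrix}.

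Using $\zeta=Q^T\xi$ in \eqref{tension}, with $\xi\in C_c^\infty$, we find
\[
\Div(Q\nabla u)=\nabla Q\cdot\nabla u+Q(\Omega\cdot\nabla u+f)=Z\cdot\nabla u+Qf.
\]
Also $\Div(Zu)=Z\cdot\nabla u$, since $\Div Z=0$. Hence the field $Y=Q\nabla u-Zu$ obeys the conservation law $\Div Y=Qf$. Solving for $\nabla u$ gives
\begin{equation}\label{representation}
\partial_iu^j=\sum_k(Q^{-1})_{jk}\,Y_i^k+\sum_{k,l}(Q^{-1})_{jk}u^l\,(Z_i)_{kl}.
\end{equation}

For fixed $j$, this has the form $\partial_iu^j=\la a,X_i\ra$, where $X=(Y,Z)$ and the components of $a$ are the functions $(Q^{-1})_{jk}$ and $(Q^{-1})_{jk}u^l$. The map $u$ is bounded because $M$ is compact. By \eqref{invertible}, $Q$ and $Q^{-1}$ are bounded, and $Q^{-1}\in H^1$ with $|\nabla Q^{-1}|\le C|\nabla Q|$. Together with \eqref{divfree}, this yields
\[
\norm a_\infty\le C,\qquad\norm{\nabla a}+\norm X\le C\norm{\nabla u},\qquad\norm{\Div X}\le C\norm f.
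\]
By Lemma \ref{circle}, the means of $u$ over any two circles centered at $0$ differ by at most $C\norm{\nabla u}^2+C\norm f$. Means over disks are averages of means over circles, so $|u_{0,s}-u_{0,1}|$ has the same bound for $0<s<1$. Let $s\to0$.
\end{proof}

\section{Proof of Theorem \ref{unique}}
Following Wang, we handle the boundary with the classical Hardy inequality.

\begin{lem}\label{hardy}
Every $h\in H^1_0(B_1)$ satisfies $\norm{h/(1-|x|^2)}\le\norm{\nabla h}$. In particular,
\[
\norm{h/(1-|x|)}\le2\norm{\nabla h}\qquad\text{and}\qquad\norm h\le\norm{\nabla h}.
\]
\end{lem}

\begin{proof}
By density and Fatou's lemma, we may assume $h\in C_c^\infty(B_1)$. The vector field $x/(1-|x|^2)$ has divergence $2/(1-|x|^2)^2$. Hence
\[
\int_{B_1}\frac{h^2}{(1-|x|^2)^2}=-\int_{B_1}\frac{h\,\la x,\nabla h\ra}{1-|x|^2}\le\norm{h/(1-|x|^2)}\,\norm{\nabla h}.\qedhere
\]
\end{proof}

Next we bound $\int|\nabla u|^2h^2$. For harmonic maps of small energy, such a bound is due to Colding and Minicozzi \cite[Proposition C.10]{CM}, and versions along the flow are in \cite{Wa,Li}. We use the classical Caccioppoli argument for maps of small oscillation, with a local average of $u$ in place of a constant. For $R>0$, set
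\[
\omega(u,R)=\sup_{x\in B_1}\norm{\nabla u}_{L^2(B_R(x)\cap B_1)}.
\]

\begin{lem}\label{weighted}
There is $\eps_2\in(0,\eps_1]$ such that the following holds. Let $u\in H^1(B_1,M)$ have tension $f\in L^2$, and suppose that $\omega(u,R)\le\eps$, where $0<\eps\le\eps_2$. Then for all $h\in H^1_0(B_1)$,
\begin{equation}\label{form}
\int_{B_1}|\nabla u|^2h^2\le C\eps^2\big(\norm{\nabla h}^2+R^{-2}\norm h^2\big)+C\norm f^2\norm h^2.
\end{equation}
\end{lem}

\begin{proof}
Again we may assume $h\in C_c^\infty(B_1)$. Define
\[
\rho(x)=\min\Big\{R,\ \frac{\eps}{\norm f},\ \frac{1-|x|}2\Big\},\qquad\bar u(x)=u_{x,\rho(x)},
\]
where the middle entry is omitted if $f=0$. The function
\[
(x,r)\mapsto u_{x,r}=\frac1\pi\int_{B_1}u(x+ry)\,dy
\]
is $C^1$ on $\{0<r<1-|x|\}$. Its partial derivatives are bounded by the mean of $|\nabla u|$ over $B_r(x)$, which is at most $\eps/r$ when $r\le R$. Since $\rho$ is $\frac12$-Lipschitz, $\bar u$ is locally Lipschitz. These bounds and Lemma \ref{oscillation} give
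\begin{equation}\label{average}
|\nabla\bar u|\le C\eps/\rho\qquad\text{and}\qquad|u-\bar u|\le C\eps\qquad\text{a.e. in }B_1.
\end{equation}

Let $I=\int|\nabla u|^2h^2$, which is finite. Taking $\zeta=h^2(u-\bar u)$ in \eqref{tension} and using \eqref{average}, we obtain
\begin{align*}
I&\le\int_{B_1}h^2|\nabla u||\nabla\bar u|+\int_{B_1}|u-\bar u|\big(2|h||\nabla h||\nabla u|+Ch^2|\nabla u|^2+h^2|f|\big)\\
&\le C\eps\sqrt I\,\big(\norm{h/\rho}+\norm{\nabla h}\big)+C\eps I+C\eps\norm f\norm{h^2}.
\end{align*}
Choose $\eps_2$ so that the term $C\eps I$ is at most $I/4$. The Sobolev inequality in the plane gives $\norm{h^2}\le C\norm{\nabla(h^2)}_{L^1}\le C\norm h\norm{\nabla h}$. So, by Young's inequality,
\[
I\le C\eps^2\norm{h/\rho}^2+C\eps^2\norm{\nabla h}^2+C\norm f^2\norm h^2.
\]
Finally, $\eps^2\rho^{-2}\le\eps^2R^{-2}+\norm f^2+4\eps^2(1-|x|)^{-2}$, and \eqref{form} follows from Lemma \ref{hardy}.
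\end{proof}

Both theorems will follow from the next comparison of two maps with the same trace.

\begin{lem}\label{stability}
There are $\eps_3,C_1>0$ such that the following holds. Let $u,v\in H^1(B_1,M)$ with $w=u-v\in H^1_0$. If $u$ has tension $f\in L^2$ and $\omega(u,R)\le\eps_3$, then
\begin{equation}\label{onesided}
(\nabla u,\nabla w)+(f,w)\le\tfrac18\big(\norm{\nabla w}^2+R^{-2}\norm w^2\big)+C_1\norm f^2\norm w^2.
\end{equation}
If in addition $v$ has tension $g\in L^2$ and $\omega(v,R)\le\eps_3$, then
\begin{equation}\label{twosided}
\tfrac34\norm{\nabla w}^2+(f-g,w)\le\big(\tfrac14R^{-2}+C_1\norm f^2+C_1\norm g^2\big)\norm w^2.
\end{equation}
\end{lem}

\begin{proof}
Take $\zeta=w$ in \eqref{tension}. By Lemma \ref{geometry}(i),
\[
(\nabla u,\nabla w)+(f,w)=-\int_{B_1}\la A_u(\nabla u,\nabla u),w\ra\le C\int_{B_1}|\nabla u|^2|w|^2.
\]
Apply Lemma \ref{weighted} to each component of $w$, with $\eps=\eps_3$ small enough. This gives \eqref{onesided}. Exchanging $u$ and $v$ and adding the two inequalities gives \eqref{twosided}.
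\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $u$ and $v$ be two such solutions. They are continuous in $L^2$, so there is a largest $t_0\in[0,T]$ such that $u(t)=v(t)$ for all $t\le t_0$. Suppose that $t_0<T$.

As $t\downarrow t_0$, the maps $u(t)$ are bounded in $H^1$ and converge to $u(t_0)$ in $L^2$, hence weakly in $H^1$. Therefore
\[
\limsup_{t\downarrow t_0}\norm{\nabla u(t)-\nabla u(t_0)}^2=2\limsup_{t\downarrow t_0}\big(E(u(t))-E(u(t_0))\big)\le0,
\]
and the same holds for $v$. Choose $R>0$ with $\omega(u(t_0),R)\le\eps_3/4$. Then there is $t_1\in(t_0,T]$ such that $\omega(u(t),R)\le\eps_3$ and $\omega(v(t),R)\le\eps_3$ on $[t_0,t_1]$.

The function $y(t)=\norm{u(t)-v(t)}^2$ is absolutely continuous, with $y'=2(u_t-v_t,u-v)$. By \eqref{twosided},
\[
y'\le\big(\tfrac12R^{-2}+2C_1\norm{u_t}^2+2C_1\norm{v_t}^2\big)\,y\qquad\text{a.e. on }[t_0,t_1].
\]
The coefficient of $y$ is integrable, because $u,v\in H^1([0,T]\times B_1)$. Since $y(t_0)=0$, Gronwall's inequality gives $y=0$ on $[t_0,t_1]$. This contradicts the choice of $t_0$.
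\end{proof}

\section{Proof of Theorem \ref{converge}}
Take $\eps_0=\eps_3^2/2$, so that $\omega(u(t),1)\le\eps_3$ for a.e.\ $t$. As in \cite{Wa}, we compare the flow with its time translates. For $s>0$, put
\[
w(t)=u(t+s)-u(t),\qquad K(t)=\norm{u_t(t)}^2.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{increment}
\norm{w(t)}^2\le s\int_t^{t+s}K.
\end{equation}
Apply Lemma \ref{stability} with $R=1$ to $u(t+s)$ and $u(t)$. We have $\norm w\le\norm{\nabla w}$ and
\[
(\nabla u(t+s),\nabla w)=E(u(t+s))-E(u(t))+\tfrac12\norm{\nabla w}^2.
\]
So for a.e.\ $t$, inequalities \eqref{onesided} and \eqref{twosided} give
\begin{align}
(u_t(t+s),w)&\le E(u(t))-E(u(t+s))+C_1K(t+s)\norm w^2,\label{first}\\
\tfrac12\norm{\nabla w}^2+(w_t,w)&\le C_1\big(K(t)+K(t+s)\big)\norm w^2.\label{second}
\end{align}

First, we bound the integral of $K$. Divide \eqref{first} by $s$, integrate over $[0,T]$ and use \eqref{increment}:
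\[
\int_0^T\Big(u_t(t+s),\frac{w(t)}s\Big)dt\le\frac1s\int_0^sE(u(t))\,dt+C_1\Big(\int_0^{T+s}K\Big)\sup_{0\le t\le T}\int_t^{t+s}K.
\]
As $s\to0$, the last term tends to zero, while $u_t(\cdot+s)$ and $w/s$ both converge to $u_t$ in $L^2([0,T]\times B_1)$. Since $T$ is arbitrary,
\begin{equation}\label{dissipation}
\int_0^\infty K\le\eps_0.
\end{equation}

Second, we show that $K$ decays. By \eqref{second}, the function $y=\norm w^2$ satisfies
\[
y'(t)\le\big(2C_1K(t)+2C_1K(t+s)-1\big)\,y(t).
\]
Gronwall's inequality and \eqref{dissipation} give $y(t)\le Ce^{-t}y(\tau)$ for $0\le\tau\le1\le t$. By \eqref{increment} and \eqref{dissipation}, $\int_0^1y(\tau)\,d\tau\le\eps_0s^2$. Hence $\norm{u(t+s)-u(t)}^2\le Cs^2e^{-t}$ for all $t\ge1$ and $s>0$. As an $L^2$-valued function, $u$ is differentiable at almost every time. Dividing by $s^2$ and letting $s\to0$, we get
\begin{equation}\label{decay}
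K(t)\le Ce^{-t}\qquad\text{for a.e. }t\ge1.
\end{equation}

Finally, let $G$ be the set of $t\ge1$ at which \eqref{decay} holds and $u(t)$ has trace $\gamma$, tension $u_t(t)$ and energy less than $\eps_0$. It has full measure in $[1,\infty)$. Inequality \eqref{second} is valid whenever $t$ and $t+s$ lie in $G$. Using $\norm w\le C$ and $\norm w\le\norm{\nabla w}$, we deduce
\[
\tfrac12\norm{\nabla w}^2\le Ce^{-t/2}\norm w+Ce^{-t}\norm w^2\le Ce^{-t/2}\norm{\nabla w}.
\]
Thus $\norm{u(t+s)-u(t)}_{H^1}\le C_0e^{-t/2}$. So $u(t)$ converges in $H^1$, as $t\to\infty$ in $G$, to a map $u_\infty\in H^1(B_1,M)$ with trace $\gamma$, and it does so at the stated rate. By this strong convergence and \eqref{decay}, we can pass to the limit in \eqref{tension}. Hence $u_\infty$ has tension zero, that is, it is harmonic. \qed

\begin{rem}
By Lemma \ref{oscillation}, $u_\infty$ is the locally uniform limit of its averages, so it is continuous in $B_1$. It is then smooth in $B_1$, by the classical theorem that continuous weakly harmonic maps are smooth; see \cite{He}.
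\end{rem}

\appendix
\section{Proof of Lemma \ref{geometry}}\label{app}
Let $\Pi(p)$ be the orthogonal projection of $\Real^N$ onto $T_pM$.

(i) Choose $\Phi\in C_c^\infty(\Real^N,\Real^N)$ that agrees near $M$ with the nearest point projection onto $M$. Then $\Phi$ fixes $M$ pointwise and $d\Phi_p=\Pi(p)$ for $p\in M$. By Taylor's formula,
\[
|p'-p-\Pi(p)(p'-p)|=|\Phi(p')-\Phi(p)-d\Phi_p(p'-p)|\le C|p'-p|^2.
\]
The left side is the length of the component of $p'-p$ normal to $M$ at $p$.

(ii) Let $V$ be a tangent vector field on $M$. Differentiating $\Pi V=V$ in the direction $V$ gives $(D_V\Pi)V=(\mathrm{Id}-\Pi)D_VV=A(V,V)$. Put $P=\Pi\circ u$. Almost everywhere, we then have
\[
P\,\partial_iu=\partial_iu,\qquad\nabla P\cdot\nabla u=A_u(\nabla u,\nabla u),\qquad P\,A_u(\nabla u,\nabla u)=0.
\]
Set $\Omega_i=(\partial_iP)P-P\,\partial_iP$. Up to sign, this is the expression for Rivi\`ere's potential given in \cite{AS}. It is antisymmetric because $P$ is symmetric, and $|\Omega|\le C|\nabla u|$. The three identities above give $\Omega\cdot\nabla u=A_u(\nabla u,\nabla u)$. \qed

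\begin{thebibliography}{99}

\bibitem{AS} L. Appolloni and B. Sharp, \emph{A note on moving frames along Sobolev maps and the regularity of weakly harmonic maps}, arXiv:2502.18078.

\bibitem{BDV} M. Bertsch, R. Dal Passo and R. van der Hout, \emph{Nonuniqueness for the heat flow of harmonic maps on the disk}, Arch. Ration. Mech. Anal. \textbf{161} (2002), 93--112.

\bibitem{BC} H. Brezis and J.-M. Coron, \emph{Multiple solutions of $H$-systems and Rellich's conjecture}, Comm. Pure Appl. Math. \textbf{37} (1984), 149--187.

\bibitem{Ch} K.-C. Chang, \emph{Heat flow and boundary value problem for harmonic maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{6} (1989), 363--395.

\bibitem{CLZ} D. R. Cheng, L. Lin and X. Zhou, \emph{Energy convexity and uniformity of the $H$-surface flow in $\Real^3$ with Dirichlet boundary condition}, arXiv:2609.30740.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Width and finite extinction time of Ricci flow}, Geom. Topol. \textbf{12} (2008), 2537--2586. Numbering as in arXiv:0707.0108.

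\bibitem{DF} G. Di Fratta, \emph{A classical elliptic regularity approach to almost harmonic maps and related systems}, arXiv:2606.22468.

\bibitem{Fr} A. Freire, \emph{Uniqueness for the harmonic map flow from surfaces to general targets}, Comment. Math. Helv. \textbf{70} (1995), 310--338; correction, \textbf{71} (1996), 330--337.

\bibitem{He} F. H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem{HW} T. Huang and C. Wang, \emph{On uniqueness of heat flow of harmonic maps}, Indiana Univ. Math. J. \textbf{65} (2016); arXiv:1208.1470.

\bibitem{Li} L. Lin, \emph{Uniformity of harmonic map heat flow at infinite time}, Anal. PDE \textbf{6} (2013); arXiv:1202.5756.

\bibitem{Ri1} T. Rivi\`ere, \emph{Conservation laws for conformally invariant variational problems}, Invent. Math. \textbf{168} (2007), 1--22.

\bibitem{Ri2} T. Rivi\`ere, \emph{Sub-criticality of Schr\"odinger systems with antisymmetric potentials}, J. Math. Pures Appl. \textbf{95} (2011), 260--276.

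\bibitem{Ru} M. Rupflin, \emph{An improved uniqueness result for the harmonic map flow in two dimensions}, Calc. Var. Partial Differential Equations \textbf{33} (2008), 329--341.

\bibitem{Sc} A. Schikorra, \emph{A remark on gauge transformations and the moving frame method}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010), 503--515.

\bibitem{St} M. Struwe, \emph{On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. \textbf{60} (1985), 558--581.

\bibitem{Wa} L. Wang, \emph{Harmonic map heat flow with rough boundary data}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5265--5283. Numbering as in arXiv:1010.3313.

\bibitem{We} H. C. Wente, \emph{An existence theorem for surfaces of constant mean curvature}, J. Math. Anal. Appl. \textbf{26} (1969), 318--344.

\end{thebibliography}
\end{document}
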